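\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\eff}{\mathrm{eff}}
\newcommand{\bg}{\mathrm{bg}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Pcan}{\mathbb{P}^{\mathrm{can}}_L}
\newcommand{\Nl}{\mathcal{N}_\ell(\sE)}

\title[Macroscopic Feynman Cycles by Size-Biasing]
{Macroscopic Feynman Cycles by Size-Biasing:\\
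A Short Proof of the Poisson--Kingman Bridge Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of W.~Sun: in the canonical ideal Bose gas,
the marked macroscopic cycles converge to a marked Poisson--Kingman bridge,
while the background carries a deterministic density. The original proof rests
on local limit theorems, obtained by Fourier inversion in one spectral regime
and by signed deconvolution in another.

We replace them by two elementary facts. The ground state adds a geometric
summand to the grand-canonical particle number, which bounds its point
probabilities. Removing one size-biased cycle then turns the canonical
constraint into a bounded weight, so that ordinary weak convergence suffices.
The argument treats both regimes at once. It also shows that the spectral
criterion of the original theorem, and its hypotheses on the density of the
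limiting mass, hold no further role for a Bose gas and can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bose condensation and long cycles}

In Feynman's description of the ideal Bose gas~\cite{Feynman}, the particles
are grouped into the cycles of a random permutation. A cycle of length $j$ has
weight $\operatorname{Tr}e^{-\beta jK_L}$, where $K_L$ is the one-particle
Hamiltonian in volume $V_L$. S\"ut\H{o}~\cite{Suto1,Suto2} showed that
condensation goes together with the appearance of cycles whose length is of
order $V_L$. Their ranked lengths follow a Poisson--Dirichlet law, as proved
in various settings by Betz and Ueltschi~\cite{BU}, Elboim and
Peled~\cite{EP}, and K\"onig, Vogel and Zass~\cite{KVZ}.

\subsection{The bridge limit and the local limit theorems behind it}

Sun~\cite[Theorem~3.1]{Sun} extended this picture to cycles that carry marks
in a Polish space, and to spectra with several levels on the scale $V_L^{-1}$.
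The weights are split into an effective part and a background. The limit is a
Poisson process, determined by the effective part, conditioned on the sum of
its lengths.

In finite volume the cycles also form a conditioned Poisson process. The
difficulty is that the conditioning event has probability of order $V_L^{-1}$.
In \cite[Section~6]{Sun} this is handled by a local limit theorem for the
effective particle number, tilted by an arbitrary test function. If the
effective spectral mass exceeds one, the proof uses Fourier inversion and tail
bounds for characteristic functions. If it equals one, the proof uses negative
binomial asymptotics and a deconvolution by signed measures. The result is
then convolved with the law of the background.

\subsection{Main result: the bridge limit from one identity}

We prove the full theorem without these estimates. Let $\Pi_L$ be the
unconditioned effective Poisson process, $G$ its particle number, and $S$ the
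particle number including the background. Removing the cycle that contains a
given effective particle yields
\begin{equation}\label{eq:intro}
 \bE\bigl[G\,e^{-\langle h,\Pi_L\rangle};\,S=N_L\bigr]
 =\bE\bigl[e^{-\langle h,\Pi_L\rangle}\,w_L^h(N_L-S)\bigr].
\end{equation}
Here $w_L^h(j)$ is the weight of the removed cycle, which is uniformly
bounded. The right-hand side involves no rare event, and its limit follows from
weak convergence. On the left, $G$ may be replaced by a constant multiple of
$V_L$, because the background is concentrated. This replacement needs only an
\emph{upper} bound of order $V_L^{-1}$ on point probabilities, and the ground
state provides one. The continuum version of \eqref{eq:intro} constructs the
bridge and identifies the limit.

The result is Theorem~\ref{thm:main}. Its hypotheses are weaker than those
of~\cite{Sun}, as we check in Section~\ref{sec:examples}.

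\subsection{Related work on size-biasing and the ground state}

The model, the effective/background splitting and the limit theorem are due to
Sun. From~\cite{Sun} we also take the tilted Poisson representation, the
Riemann-sum treatment of the unconditioned process, and the idea of carrying
background estimates over to the canonical law by a bound on point
probabilities. No result of that paper is used in our proof. Poisson
representations of cycle counts go back at least to Shepp and Lloyd~\cite{SL};
see~\cite{KVZ} for the Bose gas.

Size-biasing as a way to express point probabilities through non-local
quantities is a standard device for logarithmic combinatorial structures. We
learned it from Arratia, Barbour and Tavar\'e~\cite{ABT}; see
also~\cite{AGK,Pinsky}. For $h=0$ and no background, \eqref{eq:intro} is the
classical recursion for canonical partition functions. Its continuum form is
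the size-biased sampling formula of Perman, Pitman and Yor~\cite{PPY}, on which
the theory of Poisson--Kingman partitions is built~\cite{Pitman}. Separating
off the ground state is also classical. It underlies the monotonicity of the
partition function used by S\"ut\H{o}~\cite{Suto2} and the study of condensate
fluctuations, for instance in~\cite{CD}.

Our contribution is the way these devices are combined. We size-bias by the
effective particle number alone, with the marked test function inside the
expectation, and we let the ground state control the error.

\subsection*{Outline of the paper}

Section~\ref{sec:model} defines the cycle process, and
Section~\ref{sec:results} gives the assumptions and results.
Section~\ref{sec:examples} shows that the models of~\cite{Sun} are covered.
The proofs are in Section~\ref{sec:proofs}.

\section{Finite-volume cycles and their marks}
\label{sec:model}

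This section recalls the model of~\cite{Sun}, in a form that allows general
cycle weights.

Let $V_L\to\infty$ be volumes, $N_L\ge1$ particle numbers, and $\sM$ a Polish
space. For $j\ge1$ and $\sigma\in\{\eff,\bg\}$, let $\mu^\sigma_{L,j}$ be a
finite Borel measure on $\sM$ with total mass $q^\sigma_{L,j}$. Put
$q_{L,j}=q^\eff_{L,j}+q^\bg_{L,j}$. For a Bose gas at inverse temperature
$\beta>0$,
\begin{equation}\label{eq:trace}
 q_{L,j}=\operatorname{Tr}e^{-\beta jK_L},
 \qquad\text{where $K_L$ has lowest eigenvalue $0$.}
\end{equation}

Under the canonical law $\Pcan$, the numbers $n_j$ of cycles of length $j$
have probability proportional to
\begin{equation}\label{eq:can}
 \mathbf 1_{\{\sum_j jn_j=N_L\}}
 \prod_{j\ge1}\frac{1}{n_j!}\Bigl(\frac{q_{L,j}}{j}\Bigr)^{n_j}.
\end{equation}
Given these numbers, each cycle of length $j$ independently receives a pair
$(\sigma,m)$ with law $\mu^\sigma_{L,j}(dm)/q_{L,j}$ and an independent
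uniform coordinate $u\in[0,1]$. It is recorded as the atom $(u,j/V_L,m)$ of
\[
 \sE:=[0,1]\times(0,\infty)\times\sM .
\]
The atoms with label $\sigma$ form a point process $\Xi_{L,\sigma}$, and
$\Xi_L:=\Xi_{L,\eff}+\Xi_{L,\bg}$. The numbers of particles in effective and
in background cycles are $G_L$ and $B_L$, so that $G_L+B_L=N_L$.

\section{Assumptions, limiting bridge, and main result}
\label{sec:results}

We fix the topology, list the assumptions, define the bridge at every value of
its total mass, and state the theorem.

\subsection{The topology of length windows}

For $0<\delta<R<\infty$, let $\sE_{\delta,R}=[0,1]\times[\delta,R]\times\sM$.
Let $\Nl$ be the set of point measures on $\sE$ that are finite on each such
window. Let $\mathcal H$ be the set of bounded continuous functions
$h:\sE\to[0,\infty)$ that vanish outside some window. We give $\Nl$ the
length-bounded topology, generated by the maps
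$\xi\mapsto\langle h,\xi\rangle:=\int h\,d\xi$ with $h\in\mathcal H$.

For random elements of $\Nl$, the standard convergence criterion reads
\begin{equation}\label{eq:criterion}
 \xi_n\Longrightarrow\xi
 \quad\text{if and only if}\quad
 \bE e^{-\langle h,\xi_n\rangle}\to\bE e^{-\langle h,\xi\rangle}
 \ \text{ for all }h\in\mathcal H .
\end{equation}
This is \cite[Theorem~4.11]{Kallenberg}, applied to the metric
$|u-u'|+|\log(x/x')|+\min\{d_\sM(m,m'),1\}$ with $d_\sM$ complete. The bounded
sets of this metric are exactly the subsets of windows.

\subsection{Assumptions on the cycle weights}

\begin{assumption}[Effective part]\label{ass:eff}
There is a weakly continuous family $(\eta_x)_{x>0}$ of finite measures on
$\sM$ such that $\mu^\eff_{L,j_L}\to\eta_x$ weakly whenever
$j_L/V_L\to x\in(0,\infty)$. Moreover, $C:=\sup_{L,j}q^\eff_{L,j}<\infty$.
\end{assumption}

\begin{assumption}[Background]\label{ass:bg}
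For some $\kappa>0$, fixed from now on, and some $\rho_\bg\in[0,\infty)$,
\[
 m_L:=\frac1{V_L}\sum_{j\ge1}e^{-\kappa j/V_L}q^\bg_{L,j}\to\rho_\bg,
 \qquad
 v_L:=\frac1{V_L^2}\sum_{j\ge1}j\,e^{-\kappa j/V_L}q^\bg_{L,j}\to0 .
\]
\end{assumption}

\begin{assumption}[Supercritical density]\label{ass:rho}
We have $N_L/V_L\to\rho\in(\rho_\bg,\infty)$. Write
$\rho_\eff:=\rho-\rho_\bg$.
\end{assumption}

\begin{assumption}[Ground-state bound]\label{ass:gs}
There is $c\ge0$ such that $q_{L,j}\ge e^{-cj/V_L}$ for all $j\ge1$ and all
large $L$.
\end{assumption}

The last assumption is no restriction for a Bose gas: \eqref{eq:trace} gives
$q_{L,j}\ge1$.

\subsection{The marked Poisson--Kingman bridge}

Let $\Pi$ be the Poisson process on $\sE$ with intensity
\[
 du\;e^{-\kappa x}\,\frac{dx}{x}\;\eta_x(dm),
\]
and let $T=\int x\,d\Pi$ be its total mass. Since $\eta_x(\sM)\le C$, we have
$\Pi\in\Nl$ almost surely and $\bE T\le C/\kappa$. For $a>0$, define a finite
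measure $Q_a$ on $\Nl$ by adding to $\Pi$ one atom that brings the mass up to
$a$:
\begin{equation}\label{eq:Q}
 Q_a(\Phi):=\bE\Bigl[e^{-\kappa(a-T)}\int_0^1\!\int_\sM
 \Phi\bigl(\Pi+\delta_{(u,a-T,m)}\bigr)\,\eta_{a-T}(dm)\,du\,;\ T<a\Bigr].
\end{equation}

\begin{proposition}[The bridge at a prescribed mass]\label{prop:bridge}
Under Assumptions~\ref{ass:eff}, \ref{ass:bg} and~\ref{ass:gs}, $T$ has the
continuous, strictly positive density $f(a)=Q_a(1)/a$ on $(0,\infty)$. The
laws $Q_a/Q_a(1)$ form the unique version of $\mathcal L(\Pi\mid T=a)$ that is
weakly continuous in $a>0$.
\end{proposition}

The \emph{marked Poisson--Kingman bridge} $\Pi^\br_a$ is a point process with
law $Q_a/Q_a(1)$. This is the bridge of~\cite{Sun}. There the Laplace
functional of the conditional law is evaluated as a ratio of continuous
densities \cite[Section~6.6]{Sun}, which selects the continuous version.

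\subsection{Main theorem}

\begin{theorem}[Bridge limit for the canonical cycles]\label{thm:main}
Under Assumptions~\ref{ass:eff}--\ref{ass:gs}, the following hold under
$\Pcan$ as $L\to\infty$.
\begin{enumerate}
\item[(i)] Both $\Xi_L$ and $\Xi_{L,\eff}$ converge in distribution to
$\Pi^\br_{\rho_\eff}$ in $\Nl$.
\item[(ii)] For all $0<\delta<R<\infty$,
$\Pcan\bigl(\Xi_{L,\bg}(\sE_{\delta,R})>0\bigr)\to0$.
\item[(iii)] $(B_L/V_L,\,G_L/V_L)\to(\rho_\bg,\rho_\eff)$ in probability.
\end{enumerate}
\end{theorem}

\section{Spectral models and the ground-state bound}
\label{sec:examples}

We first check that Theorem~\ref{thm:main} contains \cite[Theorem~3.1]{Sun}.
We then show that Assumption~\ref{ass:gs} cannot be dropped for general
weights.

\subsection{The ideal Bose gas}

Assumptions~3.5 and~3.6 of~\cite{Sun} contain our Assumptions~\ref{ass:bg}
and~\ref{ass:rho}. Assumptions~3.1 and~3.3 there require that $\eta$ be weakly
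continuous, that $C<\infty$, and in particular that
\[
 \sup_{y\in[\delta,R]}
 \Bigl|\int_\sM g\,d\mu^\eff_{L,\lfloor yV_L\rfloor}-\int_\sM g\,d\eta_y\Bigr|\to0
 \qquad\text{for all }g\in C_b(\sM),\ 0<\delta<R<\infty .
\]
Taking $y=j_L/V_L$ gives Assumption~\ref{ass:eff}. Finally, the weights
in~\cite{Sun} have the form \eqref{eq:trace}, so Assumption~\ref{ass:gs} holds
with $c=0$.

Thus Sun's theorem follows. We have not used its spectral local-limit
criterion (Assumption~3.4), nor the existence and positivity of the density of
$T$ (Assumption~3.2 and part of Assumption~3.6).

\subsection{Weights that are not traces}

The theorem is also applied in \cite[Section~5.3]{Sun} to bands with arbitrary
positive multiplicities, where \eqref{eq:trace} need not hold. In that case
the spectral criterion itself implies Assumption~\ref{ass:gs}. Both of its
alternatives give a representation
\[
 q^\eff_{L,j}=\int_{[0,\infty)}e^{-\beta\lambda j/V_L}\,\Sigma_L(d\lambda).
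\]
It suffices to find $\lambda_*$ with $\Sigma_L([0,\lambda_*])\ge1$ for large
$L$, since we can then take $c=\beta\lambda_*$.

In alternative (A), $\Sigma_L$ has mass at least $\Theta_*>1$ for large $L$,
and $\int\log(1+\kappa+\beta\lambda)\,\Sigma_L(d\lambda)$ is bounded in $L$.
By Markov's inequality, $\Sigma_L((\lambda_*,\infty))\le\Theta_*-1$ for all
$L$ once $\lambda_*$ is large. In alternative (B), $\Sigma_L$ has mass one and
consists of a fixed finite number of atoms whose positions converge. We take
for $\lambda_*$ a bound on these positions.

\begin{example}[The prefactor one in Assumption~\ref{ass:gs} is sharp]
Let $\sM$ be a point, $V_L=N_L=L\ge2$, and
\[
 q^\eff_{L,j}=\theta\in(0,1),\qquad
 q^\bg_{L,j}=\frac{L}{\log L}\,\mathbf 1_{\{j=L\}} .
\]
Then $m_L=v_L=e^{-\kappa}/\log L$, so Assumptions~\ref{ass:eff}--\ref{ass:rho}
hold with $\rho_\bg=0$, and $q_{L,j}\ge\theta$. The configurations with only
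effective cycles have total weight
$[z^L](1-z)^{-\theta}\sim L^{\theta-1}/\Gamma(\theta)$. The remaining
configuration is a single background cycle, of weight $1/\log L$. Its
probability tends to one, so the conclusions of the theorem fail.
\end{example}

\section{Proofs of the main results}
\label{sec:proofs}

After setting up the Poisson representation, we bound point probabilities and
control the background. We then prove unconditioned convergence, construct the
bridge, and remove the conditioning. Throughout, $L$ is large, and we write
$V=V_L$, $N=N_L$ and $\alpha=\kappa+c$.

Besides textbook facts on Poisson processes and weak
convergence~\cite{LP,Billingsley}, we use the Mecke equation
\cite[Theorem~4.1]{LP}. It states that a Poisson process $\xi$ with
$\sigma$-finite intensity $\nu$ satisfies, for all measurable $F\ge0$,
\[
 \bE\int F(z,\xi)\,\xi(dz)=\int\bE F(z,\xi+\delta_z)\,\nu(dz).
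\]

\subsection{Poisson representation and one-cycle weights}

Let $\Pi_L$ and $\Pi_L^\bg$ be independent Poisson processes on $\sE$ with
intensities
\[
 \sum_{j\ge1}\frac{e^{-\kappa j/V}}{j}\,du\,\delta_{j/V}(dx)\,\mu^\sigma_{L,j}(dm),
 \qquad\sigma=\eff\text{ and }\sigma=\bg\text{ respectively.}
\]
Their particle numbers $G=V\int x\,d\Pi_L$ and $B=V\int x\,d\Pi_L^\bg$ have
finite means. The variable $B/V$ has mean $m_L$ and variance $v_L$. Put
$S=G+B$ and $A_L=\{S=N\}$.

The total numbers of cycles of each length $j$ are independent Poisson
variables with means $e^{-\kappa j/V}q_{L,j}/j$. Given these numbers, the
labels, marks and coordinates are distributed as in Section~\ref{sec:model}.
On $A_L$ the factors $e^{-\kappa j/V}$ multiply to the constant
$e^{-\kappa N/V}$. Comparing with \eqref{eq:can}, we obtain
\begin{equation}\label{eq:rep}
 \mathcal L(\Xi_{L,\eff},\Xi_{L,\bg})=\mathcal L(\Pi_L,\Pi_L^\bg\mid A_L).
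\end{equation}

For $h\in\mathcal H$, integers $j\ge1$ and real $x>0$, define
\begin{align*}
 w_L^h(j)&=e^{-\kappa j/V}\int_0^1\!\int_\sM e^{-h(u,j/V,m)}\,\mu^\eff_{L,j}(dm)\,du,\\
 w^h(x)&=e^{-\kappa x}\int_0^1\!\int_\sM e^{-h(u,x,m)}\,\eta_x(dm)\,du .
\end{align*}
Set both functions equal to zero at non-positive arguments. They take values
in $[0,C]$. Products of weakly convergent finite measures on Polish spaces
converge weakly. Applying this to
$du\otimes\delta_{x_n}\otimes\eta_{x_n}$ and to
$du\otimes\delta_{j_L/V}\otimes\mu^\eff_{L,j_L}$, we see from
Assumption~\ref{ass:eff} that $w^h$ is continuous on $\mathbb R\setminus\{0\}$
and that
\begin{equation}\label{eq:w}
 w_L^h(j_L)\to w^h(x)\qquad\text{whenever }j_L/V\to x\in\mathbb R\setminus\{0\}.
\end{equation}
With $b_j:=e^{-\kappa j/V}q^\bg_{L,j}$, Assumption~\ref{ass:gs} reads
\begin{equation}\label{eq:gs}
 w_L^0(j)+b_j\ge e^{-\alpha j/V},\qquad j\ge1 .
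\end{equation}

\subsection{Point probabilities and the background}

\begin{lemma}[Geometric summand]\label{lem:geom}
Let $X=\sum_{j\ge1}jX_j$, where the $X_j$ are independent Poisson variables
with means at least $e^{-\alpha j/V}/j$. Then $\bP(X=n)\le\alpha/V$ for every
integer $n$. In particular, $\bP(S=n)\le\alpha/V$.
\end{lemma}

\begin{proof}
Put $r=e^{-\alpha/V}$. Splitting each $X_j$, we can write $X$ in law as an
independent sum $Y+X'$, where $Y$ is built from the means $r^j/j$. Then
\[
 \bE z^Y=\exp\sum_{j\ge1}\frac{r^j(z^j-1)}{j}=\frac{1-r}{1-rz}.
\]
So $Y$ is geometric, and its point probabilities are at most
$1-r\le\alpha/V$. Conditioning on $X'$ gives the bound. It applies to $S$ by
\eqref{eq:gs}.
\end{proof}

\begin{lemma}[The background on the event $A_L$]\label{lem:bg}
For all $0<\delta<R<\infty$,
\[
 V\,\bP\bigl(\Pi_L^\bg(\sE_{\delta,R})>0,\ A_L\bigr)\to0
 \qquad\text{and}\qquad
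 V\,\bE\bigl[\,|B/V-\rho_\bg|\,;A_L\bigr]\to0 .
\]
\end{lemma}

\begin{proof}
By the Mecke equation and Lemma~\ref{lem:geom},
\[
 V\,\bE\bigl[\Pi_L^\bg(\sE_{\delta,R});A_L\bigr]
 \le V\sum_{j\ge\delta V}\frac{b_j}{j}\,\bP(S=N-j)
 \le\frac{\alpha v_L}{\delta^2}\to0 .
\]
This proves the first claim.

For the second, we separate off a small piece of the background that completes
the geometric summand. Let $d_j=\min\{b_j,1\}$, and select each background
cycle of length $j$ independently with probability $d_j/b_j$. Write
$B=B'+B''$, where $B'$ counts the particles in selected cycles. Then $G$, $B'$
and $B''$ are independent.

Splitting the following sum at $j=tV$, we find for every $t>0$ that
\[
 \varepsilon_L:=\frac1V\sum_{j\ge1}d_j\le t+\frac{v_L}{t},
\]
so $\varepsilon_L\to0$. The Mecke equation and Lemma~\ref{lem:geom} give
\[
 V\,\bE[B'/V;A_L]=\sum_{j\ge1}d_j\,\bP(S=N-j)\le\alpha\varepsilon_L\to0 .
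\]
Inequality \eqref{eq:gs} remains true with $d_j$ in place of $b_j$, because
its right-hand side is at most one. Hence Lemma~\ref{lem:geom} applies to
$G+B'$, and $\bP(A_L\mid B'')\le\alpha/V$. Since $B''/V$ has mean
$m_L-\varepsilon_L\to\rho_\bg$ and variance at most $v_L\to0$,
\[
 V\,\bE\bigl[\,|B''/V-\rho_\bg|\,;A_L\bigr]
 \le\alpha\,\bE|B''/V-\rho_\bg|\to0 .
\]
Adding the last two displays proves the second claim.
\end{proof}

\subsection{Convergence without conditioning}

\begin{lemma}[Joint convergence with the total mass]\label{lem:free}
For every $h\in\mathcal H$,
\[
 \bigl(\langle h,\Pi_L\rangle,\,G/V\bigr)\Longrightarrow\bigl(\langle h,\Pi\rangle,\,T\bigr).
\]
\end{lemma}

\begin{proof}
For $s,t\ge0$, the Laplace functional of a Poisson process gives
\[
 -\log\bE e^{-t\langle h,\Pi_L\rangle-sG/V}
 =\frac1V\sum_{j\ge1}\frac{w_L^0(j)-e^{-sj/V}w_L^{th}(j)}{j/V}.
\]
As $h$ is bounded and vanishes for small $x$, we have $h(u,x,m)\le C_hx$ for
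some $C_h<\infty$. Since $1-e^{-y}\le y$, the $j$th summand lies between $0$
and $C(s+tC_h)e^{-\kappa j/V}$. Write the right-hand side as an integral over
$x>0$, with $j=\lceil xV\rceil$. By \eqref{eq:w} and dominated convergence, it
tends to
\[
 \int_0^\infty\frac{w^0(x)-e^{-sx}w^{th}(x)}{x}\,dx
 =-\log\bE e^{-t\langle h,\Pi\rangle-sT}.
\]
Convergence of Laplace transforms on $[0,\infty)^2$ proves the lemma.
\end{proof}

\subsection{Construction of the bridge}

\begin{proof}[Proof of Proposition~\ref{prop:bridge}]
Let $\Phi,g\ge0$ be measurable. On $\{T>0\}$, insert the factor
$1=\int(x/T)\,d\Pi$ and apply the Mecke equation. The factor $x$ cancels the
$1/x$ in the intensity, and the substitution $a=T+x$ gives
\begin{equation}\label{eq:disint}
 \bE\bigl[\Phi(\Pi)g(T);T>0\bigr]=\int_0^\infty g(a)\,\frac{Q_a(\Phi)}{a}\,da .
\end{equation}
Thus $T$ has density $f$ on $(0,\infty)$, and in particular $\bP(T=a)=0$ for
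every $a>0$. By \eqref{eq:Q},
\begin{equation}\label{eq:QLaplace}
 Q_a\bigl(e^{-\langle h,\cdot\rangle}\bigr)
 =\bE\bigl[e^{-\langle h,\Pi\rangle}\,w^h(a-T)\bigr],\qquad h\in\mathcal H .
\end{equation}
This is continuous in $a>0$ by bounded convergence, because $w^h$ is
continuous away from zero. Taking $h=0$ shows that $f$ is continuous.

Next we prove positivity. By \eqref{eq:w}, Fatou's lemma and \eqref{eq:gs},
\[
 \int_0^\infty x\,\bigl(e^{-\alpha x}-w^0(x)\bigr)_+\,dx
 \le\liminf_{L\to\infty}\frac1V\sum_{j\ge1}\frac jV\,b_j=\lim_{L\to\infty}v_L=0 .
\]
By continuity, $w^0(x)\ge e^{-\alpha x}$ for all $x>0$. Hence $\Pi$ has
infinite total intensity, so $T>0$ almost surely. Moreover,
$Q_a(1)\ge e^{-\alpha a}\,\bP(T<a)$. To see that $\bP(T<a)>0$, fix
$0<\delta<a/C$. The atoms with $x\le\delta$ have expected total mass at most
$C\delta<a$, so their mass is less than $a$ with positive probability.
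Independently, there is no atom with $x>\delta$ with positive probability.

Now \eqref{eq:disint} says that $Q_a/Q_a(1)$ is a version of the conditional
law. It is weakly continuous by \eqref{eq:QLaplace} and \eqref{eq:criterion}.
Since $f>0$, any two versions agree for Lebesgue-almost every $a$, so two
continuous versions agree everywhere.
\end{proof}

\subsection{Canonical convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $h\in\mathcal H$ and put $a=\rho_\eff$. The variable $G$ is the sum of the
lengths $j$ of the effective cycles. In the Mecke equation this factor $j$
cancels the $1/j$ in the intensity, and therefore
\begin{equation}\label{eq:key}
\begin{aligned}
 \bE\bigl[G\,e^{-\langle h,\Pi_L\rangle};A_L\bigr]
 &=\sum_{j\ge1}w_L^h(j)\,\bE\bigl[e^{-\langle h,\Pi_L\rangle};S=N-j\bigr]\\
 &=\bE\bigl[e^{-\langle h,\Pi_L\rangle}\,w_L^h(N-S)\bigr].
\end{aligned}
\end{equation}

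Consider first the right-hand side. Since $B/V\to\rho_\bg$ in probability,
Lemma~\ref{lem:free} gives
\[
 \bigl(\langle h,\Pi_L\rangle,\,(N-S)/V\bigr)
 \Longrightarrow\bigl(\langle h,\Pi\rangle,\,a-T\bigr).
\]
By Skorokhod's representation theorem, we may take these pairs to converge
almost surely. As $\bP(T=a)=0$, \eqref{eq:w} and bounded convergence show that
the right-hand side of \eqref{eq:key} tends to
$\bE[e^{-\langle h,\Pi\rangle}w^h(a-T)]$. By \eqref{eq:QLaplace}, this equals
$Q_a(e^{-\langle h,\cdot\rangle})$.

On the left-hand side, we may replace $G$ by $aV$. Indeed, $G=N-B$ on $A_L$,
so Lemmas~\ref{lem:geom} and~\ref{lem:bg} give
\[
 \bE\bigl[\,|G-aV|\,;A_L\bigr]
 \le\alpha\,|N/V-\rho|+V\,\bE\bigl[\,|B/V-\rho_\bg|\,;A_L\bigr]\to0 .
\]
Consequently,
\begin{equation}\label{eq:limit}
 V\,\bE\bigl[e^{-\langle h,\Pi_L\rangle};A_L\bigr]
 \longrightarrow\frac1a\,Q_a\bigl(e^{-\langle h,\cdot\rangle}\bigr).
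\end{equation}
The case $h=0$ gives $V\,\bP(A_L)\to f(a)>0$.

Divide \eqref{eq:limit} by $V\,\bP(A_L)$. By \eqref{eq:rep} and
\eqref{eq:criterion}, we obtain $\Xi_{L,\eff}\Longrightarrow\Pi^\br_a$.
Dividing the two limits of Lemma~\ref{lem:bg} by the same quantity proves (ii)
and shows that $B_L/V\to\rho_\bg$ in $L^1(\Pcan)$. Since $G_L=N-B_L$, this
proves (iii). Finally, (ii) implies that
$\langle h,\Xi_L\rangle=\langle h,\Xi_{L,\eff}\rangle$ with probability
tending to one. Thus $\Xi_L$ has the same limiting Laplace functional as
$\Xi_{L,\eff}$, which completes the proof of (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABT}
R.~Arratia, A.~D.~Barbour and S.~Tavar\'e,
\emph{Logarithmic Combinatorial Structures: a Probabilistic Approach},
European Mathematical Society, Z\"urich, 2003.

\bibitem{AGK}
R.~Arratia, L.~Goldstein and F.~Kochman,
\emph{Size bias for one and all},
Probab. Surv. \textbf{16} (2019), 1--61.

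\bibitem{BU}
V.~Betz and D.~Ueltschi,
\emph{Spatial random permutations and Poisson--Dirichlet law of cycle lengths},
Electron. J. Probab. \textbf{16} (2011), 1173--1192.

\bibitem{Billingsley}
P.~Billingsley,
\emph{Convergence of Probability Measures}, 2nd ed., Wiley, New York, 1999.

\bibitem{CD}
S.~Chatterjee and P.~Diaconis,
\emph{Fluctuations of the Bose--Einstein condensate},
J. Phys. A \textbf{47} (2014), 085201.

\bibitem{EP}
D.~Elboim and R.~Peled,
\emph{Limit distributions for Euclidean random permutations},
Comm. Math. Phys. \textbf{369} (2019), 457--522.

\bibitem{Feynman}
R.~P.~Feynman,
\emph{Atomic theory of the $\lambda$ transition in helium},
Phys. Rev. \textbf{91} (1953), 1291--1301.

\bibitem{Kallenberg}
O.~Kallenberg,
\emph{Random Measures, Theory and Applications}, Springer, Cham, 2017.

\bibitem{KVZ}
W.~K\"onig, Q.~Vogel and A.~Zass,
\emph{Off-diagonal long-range order for the free Bose gas via the
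Feynman--Kac formula}, arXiv:2312.07481.

\bibitem{LP}
G.~Last and M.~Penrose,
\emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{PPY}
M.~Perman, J.~Pitman and M.~Yor,
\emph{Size-biased sampling of Poisson point processes and excursions},
Probab. Theory Related Fields \textbf{92} (1992), 21--39.

\bibitem{Pinsky}
R.~G.~Pinsky,
\emph{A view from the bridge spanning combinatorics and probability},
arXiv:2105.13834.

\bibitem{Pitman}
J.~Pitman,
\emph{Poisson--Kingman partitions},
in: Statistics and Science: a Festschrift for Terry Speed,
IMS Lecture Notes Monogr. Ser. \textbf{40}, 2003, 1--34.

\bibitem{SL}
L.~A.~Shepp and S.~P.~Lloyd,
\emph{Ordered cycle lengths in a random permutation},
Trans. Amer. Math. Soc. \textbf{121} (1966), 340--357.

\bibitem{Sun}
W.~Sun,
\emph{Macroscopic Feynman cycles and Poisson--Kingman universality in Bose
condensation}, arXiv:2607.04264 (2026).

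\bibitem{Suto1}
A.~S\"ut\H{o},
\emph{Percolation transition in the Bose gas},
J. Phys. A \textbf{26} (1993), 4689--4710.

\bibitem{Suto2}
A.~S\"ut\H{o},
\emph{Percolation transition in the Bose gas II},
J. Phys. A \textbf{35} (2002), 6995--7002.

\end{thebibliography}

\end{document}
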